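\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ines}{\longrightarrow_S}
\newcommand{\intau}{\longrightarrow_\tau}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}

\title{The finest linear topologies\\[2mm] below the $S$ topology and Skorokhod's topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

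\begin{document}
\maketitle

\begin{abstract}
Jakubowski proved that the $S$ topology on the Skorokhod space has the same convergent sequences as an explicit locally convex topology $\Sigma$, and that $S$ is finer than every linear topology below a modification $mJ_1$ of Skorokhod's $J_1$ topology. We give both theorems a sharp form. The closed form description is extended from sequences to neighborhoods: the $S$-neighborhoods of a point, enlarged by arbitrarily small uniform balls, form a base of its $\Sigma$-neighborhoods. The enlargement is needed even to compute closures of linear subspaces. Next, $\Sigma$ is shown to be the finest linear topology, and even the finest group topology, below $mJ_1$ or $S$. The same extremal problem is solved for each of the unmodified topologies $J_1$, $M_1$, $J_2$ and $M_2$. Finally, the closed form description of sequences holds for functions with values in a Banach space exactly when this space has the Gelfand--Phillips property.
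\end{abstract}

\section{Introduction}

In 1956 Skorokhod \cite{Sko56} defined four topologies, $J_1$, $J_2$, $M_1$ and $M_2$, on the space $\D=\D([0,T])$ of c\`adl\`ag functions. Addition is continuous in none of them.

Four decades later Jakubowski \cite{Jak97} constructed the $S$ topology. It is coarser than $J_1$ and $M_1$ (see \cite{BJL16}), it has simple compactness criteria, and it makes addition \emph{sequentially} continuous. It has been used, among other things, in duality problems of martingale transport (\cite{GTT17}, \cite{CKPS21}).

The relation between $S$ and the linear structure of $\D$ is the subject of \cite{Jak18}, which contains two main results. The first describes convergent sequences in closed form: they are the same for $S$ and for a locally convex topology $\Sigma\subset S$ given by integral seminorms. The second says that a linear topology coarser than $mJ_1$, a version of $J_1$ modified at the end points, must be coarser than $S$. The first result does not describe neighborhoods or closures. The second is only an upper bound, and it does not apply to $J_1$ itself.

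Later work has gone around these difficulties. Kiiski \cite{Kii20} and Cheridito et al.\ \cite{CKPS21} replaced $S$ with the topology generated by all $S$-continuous functions, and Jakubowski \cite{Jak26} developed tools which need no regularity of the space. To our knowledge, the finest linear topology below $S$, or below any of Skorokhod's topologies, has not been identified.

In the present paper we bring both results of \cite{Jak18} to a sharp form. Section \ref{secdef} contains the definitions of $S$, of $\Sigma$, and of two new locally convex topologies $\Sigma_1$ and $\Sigma_2$.

In Section \ref{secclosed} we extend the closed form description from sequences to nets. Equivalently, if $B_\varepsilon$ denotes the uniform ball, then for \emph{every} set $F\subset\D$
\[ \cl_\Sigma F=\bigcap_{\varepsilon>0}\cl_S(F+B_\varepsilon).\]
This gives a dual representation of all finite convex $S$-lower semicontinuous functionals. We also show that the balls cannot be omitted, even if $F$ is a linear subspace.

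In Section \ref{sechier} we find the finest group topology below each of the six topologies mentioned above (Theorem \ref{thmax}):
\begin{center}
\begin{tabular}{l|c|c|c}
topology & $S,\ mJ_1$ & $J_1,\ M_1$ & $J_2,\ M_2$\\ \hline
finest group topology below it & $\Sigma$ & $\Sigma_1$ & $\Sigma_2$
\end{tabular}
\end{center}
Neither convexity nor continuity of multiplication by scalars is assumed, and yet the answer is always locally convex. The reason is an estimate of Glivenko--Cantelli type, proved in Section \ref{appendix}.

In Section \ref{extensions} we consider the infinite time horizon and functions with values in a Banach space.

\section{Definitions of the topologies}\label{secdef}

We use the following notation.
\begin{enumerate}
\item $\D$ is the space of real c\`adl\`ag functions on $[0,T]$, $\|\cdot\|_\infty$ is the sup-norm and $B_r=\{x\,;\,\|x\|_\infty\le r\}$.
\item $e_u=\one_{[u,T]}$ for $u\in[0,T]$. Linear combinations of the $e_u$ are called \emph{step functions}. They are uniformly dense in $\D$.
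\item $N_\eta(x)$ is the largest $k$ for which there are $s_1<t_1\le s_2<t_2\le\dots\le s_k<t_k$ with $|x(t_i)-x(s_i)|>\eta$ for all $i$.
\item $\V\subset\D$ consists of the functions of finite variation. We identify $v\in\V$ with the measure $dv$ such that $dv([0,t])=v(t)$. Thus $\V=C([0,T])^*$, and $e_u$ is the unit mass at $u$.
\item $\A$ is the space of continuous $A\in\V$ with $A(0)=0$, and $\|A\|(T)$ is the total variation of $A$. We write $A_n\intau A_0$ if $\|A_n-A_0\|_\infty\to0$ and $\sup_n\|A_n\|(T)<\infty$.
\item A \emph{group topology} on $\D$ is a topology, not necessarily Hausdorff, in which subtraction is jointly continuous. The inclusion $\sigma\subset\sigma'$ means that $\sigma$ is coarser than (or \emph{below}) $\sigma'$.
\end{enumerate}

\begin{definition}[\cite{Jak97}]
We write $x_n\ines x_0$ if for each $\varepsilon>0$ there are $v_n\in\V$, $n\geq 0$, such that $\|x_n-v_n\|_\infty\le\varepsilon$ for all $n\ge0$ and $v_n\to v_0$ weakly-$*$. A set is closed in the \emph{$S$ topology} if it contains the limits of its $\ines$-convergent sequences.
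\end{definition}

Clearly $S$ is invariant under translations.

\begin{definition}
Let $G=[0,T]$ or $G=(0,T)$. A family $\cA\subset\A$ is \emph{admissible on $G$} if it is bounded in total variation and equicontinuous at each point of $G$. Put
\[\rho_\cA(x)=\sup_{A\in\cA}\Big|\int_0^T x(t)\,dA(t)\Big|.\]
Each of the following topologies is generated by the seminorm $|x(T)|$ and by the seminorms listed.
\begin{description}
\item[$\Sigma$:] $\rho_\cA(x)$, where $\cA$ is admissible on $[0,T]$.
\item[$\Sigma_1$:] $\rho_\cA(x)$, where $\cA$ is admissible on $(0,T)$.
\item[$\Sigma_2$:] $\rho_\cA(|x|)$, where $\cA$ is admissible on $(0,T)$ and consists of non-decreasing functions.
\end{description}
\end{definition}

By the Arzel\`a--Ascoli theorem, the families admissible on $[0,T]$ are the relatively $\tau$-compact ones. So $\Sigma$ is the topology of \cite[Remark 3.6]{Jak18}.

\begin{theorem}[Jakubowski]\label{thJ}
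For $x_n\in\D$, $n\ge0$, the following statements are equivalent.
\begin{description}
\item[(i)] $x_n\to x_0$ in the $S$ topology.
\item[(ii)] $x_n(T)\to x_0(T)$, and $\int_0^Tx_n\,dA_n\to\int_0^Tx_0\,dA_0$ whenever $A_n\intau A_0$.
\item[(iii)] $x_n\to x_0$ in $\Sigma$.
\item[(iv)] $\sup_n\|x_n\|_\infty<\infty$, $\sup_nN_\eta(x_n)<\infty$ for all $\eta>0$, $x_n\to x_0$ in Lebesgue measure, and $x_n(T)\to x_0(T)$.
\end{description}
In particular, $\Sigma\subset S$.
\end{theorem}

The equivalence of (i)--(iii) is \cite[Theorem 3.3 and Corollary 3.5]{Jak18}. The equivalence of (i) and (iv) combines two facts from \cite{Jak97}. The two bounds in (iv) characterize relative $S$-compactness, and an $S$-convergent sequence has a subsequence which converges to the same limit outside a countable subset of $[0,T)$.

We shall recognize continuous seminorms by the next lemma. The representation of functionals used in its proof is classical (cf.\ \cite{Pes95}).

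\begin{lemma}\label{lemsemi}
{\bf (i)} A seminorm $p$ on $\D$ is $\Sigma$-continuous if, and only if, for some $c<\infty$
\begin{equation}\label{semi}
p\le c\|\cdot\|_\infty\qquad\text{and}\qquad\lim_{s\to u}p(e_s-e_u)=0,\quad u\in G,
\end{equation}
where $G=[0,T]$. It is $\Sigma_1$-continuous if, and only if, the same holds with $G=(0,T)$.

{\bf (ii)} If $p$ is a $\Sigma_1$-continuous seminorm, then $p^+(x)=\inf\{p(y)\,;\,y\in\D,\ y\ge|x|\}$ is dominated by a $\Sigma_2$-continuous seminorm.
\end{lemma}

\begin{proof}
(i) The conditions are necessary, because $\rho_\cA(e_s-e_u)=\sup_{A\in\cA}|A(s)-A(u)|$ and $(e_s-e_u)(T)=0$.

Assume (\ref{semi}). Let $\varphi$ be a linear functional with $|\varphi|\le p$ and put $g(u)=\varphi(\one_{[0,u)})$. Evaluating $\varphi$ on step functions in $B_1$, we see that the variation of $g$ is at most $c$. Moreover, $|g(s)-g(u)|\le p(e_s-e_u)$. Let $\alpha=g(0+)$, $\beta=g(T)-g(T-)$, $\gamma=\varphi(e_T)$, and let $A_\varphi\in\A$ be equal to $g-\alpha$ on $(0,T)$. Then
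\begin{equation}\label{repr}
\varphi(x)=\alpha x(0)+\beta x(T-)+\gamma x(T)+\int_0^Tx\,dA_\varphi .
\end{equation}
Indeed, this holds for $x=\one_{[0,u)}$ and $x=e_T$, hence for step functions, hence on $\D$. We have $|\alpha|,|\beta|,|\gamma|\le c$, and the family $\cA=\{A_\varphi\,;\,|\varphi|\le p\}$ is admissible on $G$. By the Hahn--Banach theorem, $p$ is the supremum of the functionals (\ref{repr}).

If $G=[0,T]$, then $\alpha=\beta=0$ and so $p(x)\le c|x(T)|+\rho_\cA(x)$. If $G=(0,T)$, let $\cE$ consist of the distribution functions of the uniform laws on $[0,T/n]$ and on $[T-T/n,T]$, $n\ge1$. This family is admissible on $(0,T)$, and both $|x(0)|$ and $|x(T-)|$ are at most $\rho_\cE(x)$. Hence $p(x)\le c|x(T)|+2c\rho_\cE(x)+\rho_\cA(x)$.

(ii) The functional $r(z)=\inf\{p(y)\,;\,y\ge z\}$ is sublinear, $0\le r\le p$, and $r(z)=0$ if $z\le0$. Given $x$, the Hahn--Banach theorem provides a linear $\varphi\le r$ with $\varphi(|x|)=r(|x|)=p^+(x)$. Then $|\varphi|\le p$ and $\varphi$ is positive, so $A_\varphi$ belongs to the set $\cA^+$ of non-decreasing members of $\cA$. By (\ref{repr}),
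\[p^+(x)\le c|x(T)|+2c\rho_\cE(|x|)+\rho_{\cA^+}(|x|).\qedhere\]
\end{proof}

Part (i) shows that $\Sigma\subset\Sigma_1$ and $\Sigma_2\subset\Sigma_1$. Its proof shows that the $\Sigma$-continuous linear functionals are $\gamma x(T)+\int_0^Tx\,dA$, with $\gamma\in\R$ and $A\in\A$.

\section{Closed form description of $S$-neighborhoods}\label{secclosed}

\begin{theorem}\label{thmain}
The sets $U+B_\varepsilon$, where $U$ is an $S$-neighborhood of $0$ and $\varepsilon>0$, form a base of $\Sigma$-neighborhoods of $0$. Consequently, a net $(x_i)$ satisfies
\[x_i(T)\to x(T)\quad\text{and}\quad\rho_\cA(x_i-x)\to0\ \text{ for all $\cA$ admissible on $[0,T]$}\]
if, and only if, the uniform distance from $x_i$ to each $S$-neighborhood of $x$ tends to $0$. Moreover, for every $F\subset\D$
\begin{equation}\label{closure}
\cl_\Sigma F=\bigcap_{\varepsilon>0}\cl_S(F+B_\varepsilon).
\end{equation}
\end{theorem}

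\begin{proof}
We use the Banach--Dieudonn\'e theorem \cite[V.5.4]{DS58} in the following form. Let $X$ be a Banach space and let $0\in O\subset X^*$. If $O$ meets each closed ball in a relatively weakly-$*$ open set, then $O\supset\{v\,;\,\sup_k|v(f_k)|<1\}$ for some sequence $f_k\to0$ in $X$.

Let $U\ni0$ be $S$-open. On balls of $\V$ the weak-$*$ topology is metrizable, and weakly-$*$ convergent sequences are $\ines$-convergent. So the theorem applies to $O=U\cap\V$. We obtain continuous functions $f_k$, tending uniformly to $0$, such that $v\in U$ whenever $v\in\V$ and
\[w(v):=\sup_k\Big|\int_{[0,T]}f_k\,dv\Big|<1.\]
Define a seminorm on the whole of $\D$ by
\[p(x)=\inf_{v\in\V}\big\{w(v)+\varepsilon^{-1}\|x-v\|_\infty\big\}.\]
Then $\{p<1\}\subset U+B_\varepsilon$ and $p\le\varepsilon^{-1}\|\cdot\|_\infty$. Further, $p(e_s-e_u)\le\sup_k|f_k(s)-f_k(u)|$, and the family $\{f_k\}$ is equicontinuous. By Lemma \ref{lemsemi}, $p$ is $\Sigma$-continuous. Hence $U+B_\varepsilon$ is a $\Sigma$-neighborhood of $0$.

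Conversely, each $\Sigma$-neighborhood of $0$ contains $W+W$ for some $\Sigma$-open $W\ni0$. The set $W$ is $S$-open and contains a ball $B_\varepsilon$. This proves the first assertion, and the statement on nets is a reformulation of it. Finally, $x+U+B_\varepsilon$ meets $F$ if, and only if, $x+U$ meets $F+B_\varepsilon$. This gives (\ref{closure}).
\end{proof}

\begin{remark}
From Theorem \ref{thJ} we have used only the inclusion $\Sigma\subset S$. The converse implication (iii)$\Rightarrow$(i) is contained in Theorem \ref{thmain}. Indeed, let $x_n\to0$ in $\Sigma$ and suppose that, after passing to a subsequence, $\|x_n\|_\infty+N_\eta(x_n)\to\infty$ for some $\eta>0$. Then an $S$-convergent sequence meets only finitely many of the $S$-closed balls $x_n+B_{\eta/4}$. So for large $n_0$ the complement $U$ of $\bigcup_{n\ge n_0}(x_n+B_{\eta/4})$ is an $S$-neighborhood of $0$. But $x_n\notin U+B_{\eta/4}$ for $n\ge n_0$, a contradiction. Hence $\{x_n\}$ is relatively $S$-compact, and $0$ is its only possible limit point.
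\end{remark}

In \cite[Remark 3.8]{Jak18} it was suggested that the local convexity of $\Sigma$ could be useful in duality problems. For this one needs to pass from semicontinuity along sequences to semicontinuity in $\Sigma$. Theorem \ref{thmain} provides this step.

\begin{corollary}\label{cordual}
{\bf (i)} If $f:\D\to\R$ is $S$-lower semicontinuous and uniformly continuous for the sup-norm, then it is $\Sigma$-lower semicontinuous. In particular, $\Sigma$ is the topology generated by the $S$-continuous functions which are Lipschitz for the sup-norm.

{\bf (ii)} An $S$-closed convex set which contains a uniform ball of positive radius is $\Sigma$-closed.

{\bf (iii)} A convex function $f:\D\to\R$ is $S$-lower semicontinuous if, and only if,
\[f(x)=\sup_{\gamma\in\R,\,A\in\A}\Big\{\gamma x(T)+\int_0^Tx\,dA-f^*(\gamma,A)\Big\},\quad x\in\D,\]
for some $f^*:\R\times\A\to(-\infty,+\infty]$.
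\end{corollary}

\begin{proof}
(i) For each $\delta>0$ there is $\varepsilon>0$ with $\{f\le a\}+B_\varepsilon\subset\{f\le a+\delta\}$. By (\ref{closure}), $\{f\le a\}$ is $\Sigma$-closed. For the second statement, apply this to $\pm f$ and note that the functions $p(\cdot-x)$, with $p$ a $\Sigma$-continuous seminorm, are Lipschitz and $S$-continuous.

(ii) Let $z+B_r\subset C$, where $C$ is $S$-closed and convex. For $0<\lambda<1$ the set $C_\lambda=(1-\lambda)C+\lambda z$ satisfies $C_\lambda+B_{\lambda r}\subset C$, so $\cl_\Sigma C_\lambda\subset C$ by (\ref{closure}). Thus $x\in\cl_\Sigma C$ implies $(1-\lambda)x+\lambda z\in C$. Letting $\lambda\to0$ we get $x\in C$.

(iii) The formula clearly implies semicontinuity. Conversely, a finite convex $S$-lower semicontinuous $f$ is lower semicontinuous on the Banach space $(\D,\|\cdot\|_\infty)$, hence norm continuous. By (ii), $\{f\le a\}$ is $\Sigma$-closed for $a>\inf f$, and therefore for all $a$. It remains to apply the Fenchel--Moreau theorem in $(\D,\Sigma)$.
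\end{proof}

The next theorem shows that these results are sharp. The balls cannot be dropped from (\ref{closure}) or from Corollary \ref{cordual} (ii), and the value $+\infty$ cannot be allowed in (iii). The use of two opposite scales in the proof follows a construction of Gao, Leung and Xanthos for Orlicz spaces \cite[Lemma 3.6]{GLX19}.

\begin{theorem}\label{thsub}
There is a linear subspace $L\subset\D$ which is $S$-closed and not $\Sigma$-closed.
\end{theorem}

\begin{proof}
We may take $T=2$. For $n\ge1$ choose $1-1/n=u_{n,1}<u_{n,2}<\dots$ converging to $u_{n+1,1}$. The intervals $I_{n,k}=[u_{n,k},u_{n,k+1})$ partition $[0,1)$. Let $P_{n,k}$ be a union of $k$ intervals $[s,t)$ whose closures are disjoint and lie in the interior of $1+I_{n,k}$. Put $\lambda_n(x)=x(u_{n+1,1}-)$. Let $L$ be the linear space of all $x\in\D$ such that
\begin{description}
\item[(a)] $x$ takes a constant value $c_{n,k}(x)$ on each $I_{n,k}$;
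\item[(b)] $x=4^{-n}\big(c_{n,k}(x)-\lambda_n(x)\big)\one_{P_{n,k}}$ on each $1+I_{n,k}$;
\item[(c)] $x(2)=\sum_n2^{-n}\lambda_n(x)$.
\end{description}

Let $x_m\in L$ and $x_m\ines x$. The integrals of $x_m$ over any interval converge to those of $x$. By right-continuity $x$ satisfies (a), and $c_{n,k}(x_m)\to c_{n,k}(x)$. If $|c_{n,k}(x_m)-\lambda_n(x_m)|>\eta$, then (b) gives $N_{4^{-n}\eta}(x_m)\ge k$. By Theorem \ref{thJ} (iv), for fixed $n$ the convergence $c_{n,k}(x_m)\to\lambda_n(x_m)$, as $k\to\infty$, is therefore uniform in $m$. Exchanging the limits we obtain $\lambda_n(x_m)\to\lambda_n(x)$. Now (b) passes to the limit, again by integration over intervals, and (c) does so by dominated convergence. Hence $L$ is $S$-closed.

The function $e_2=\one_{\{2\}}$ violates (c). On the other hand, $L$ contains
\[w_{n,k}=e_2+2^n\one_{[u_{n,k},u_{n+1,1})}-2^{-n}\sum_{j<k}\one_{P_{n,j}}.\]
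If $p$ is a $\Sigma$-continuous seminorm, then (\ref{semi}) gives $\limsup_kp(w_{n,k}-e_2)\le c2^{-n}$. So $e_2\in\cl_\Sigma L\setminus L$.
\end{proof}

We close this section with one more property of $\Sigma$. The argument is that of Grothendieck's completeness theorem. A related duality between regulated functions and functions of bounded variation is studied in \cite{AL06}.

\begin{theorem}
The locally convex space $(\D,\Sigma)$ is complete.
\end{theorem}

\begin{proof}
Let $(x_i)$ be a Cauchy net. Then $x_i(T)$ has a limit $\gamma$, and $\int_0^Tx_i\,dA$ converges to a linear functional $\psi(A)$, uniformly on families admissible on $[0,T]$. Hence $\psi(A_n)\to0$ whenever $A_n\intau0$. It follows that for each $\varepsilon>0$ there is $c$ with
\[|\psi(A)|\le\varepsilon\|A\|(T)+c\|A\|_\infty,\quad A\in\A.\]
Otherwise we could find $A_n$ with $1=|\psi(A_n)|>\varepsilon\|A_n\|(T)+n\|A_n\|_\infty$, and then $A_n\intau0$.

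By the theorems of Hahn--Banach and Riesz there is a signed measure $\mu$ such that $|\psi(A)-\int A\,d\mu|\le\varepsilon\|A\|(T)$. We have $\int A\,d\mu=\int_0^Tv_\varepsilon\,dA$, where $v_\varepsilon(t)=\mu((t,T])$. Therefore $\|v_\varepsilon-v_\delta\|_\infty\le\varepsilon+\delta$. If $y$ is the uniform limit of $v_\varepsilon$ as $\varepsilon\to0$, then $\psi(A)=\int_0^Ty\,dA$, and $x_i\to y+\gamma e_T$ in $\Sigma$.
\end{proof}

\section{$\Sigma$, $\Sigma_1$ and $\Sigma_2$ in the hierarchy of topologies}\label{sechier}

We first collect what is needed about Skorokhod's topologies (see \cite{Sko56} and \cite[Chapters 11 and 12]{Whi02}). We say that $x_n\to x$ \emph{locally uniformly at $t$} if
\[\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|s-t|\le\delta}|x_n(s)-x(s)|=0.\]

\begin{enumerate}
\item Skorokhod defined his topologies on $\D_0=\{x\in\D\,;\,x(T)=x(T-)\}$. The topologies $J_2$ and $M_2$ are given by the Hausdorff distance between the closed graphs and between the completed graphs, respectively.
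\item For $x\in\D$ let $x^-\in\D_0$ agree with $x$ on $[0,T)$. We extend the four topologies to $\D$ by identifying $x$ with $(x^-,x(T))\in\D_0\times\R$. For $J_1$ this gives the usual topology on $\D$.
\item All four are metrizable and coarser than the uniform topology. We have $M_2\subset M_1\subset J_1$ and $M_2\subset J_2\subset J_1$.
\item An $M_2$-convergent sequence is uniformly bounded. It converges locally uniformly at $0$, at $T$ and at each point of continuity of the limit.
\item $S\subset M_1$ by \cite{BJL16}. Theorem \ref{thJ} (iv) shows that the convention at $T$ does not affect this.
\item Extend $x\in\D$ to $[-1,T+1]$ by $0$ on the left and by $x(T)$ on the right. The topology $mJ_1$ of \cite{Jak18} is the one induced in this way by $J_1$ on $\D([-1,T+1])$. It is coarser than the uniform topology, and Theorem \ref{thJ} (iv) gives $S\subset mJ_1$.
\item For $a\in\R$ the map $u\mapsto ae_u$ is $J_1$-continuous on $(0,T)$ and $mJ_1$-continuous on $[0,T]$.
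\end{enumerate}

\begin{theorem}\label{thcrit}
Let $\sigma$ be a group topology on $\D$. Then $\sigma\subset\Sigma$ if, and only if, the following conditions hold with $G=[0,T]$.
\begin{align}
&\sigma\text{ is coarser than the uniform topology.}\label{ca}\\
&\text{For each $a\in\R$ the map $u\mapsto ae_u$ is $\sigma$-continuous on $G$.}\label{cb}
\end{align}
Similarly, $\sigma\subset\Sigma_1$ if, and only if, they hold with $G=(0,T)$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lemsemi}. Assume (\ref{ca}) and (\ref{cb}) and let $U$ be a $\sigma$-neighborhood of $0$. We shall build a large convex subset of $U$ as an infinite sum of sets, a device known from the theory of mixed topologies \cite{Wiw61}. Convexity of the summands comes from the following lemma, proved in Section \ref{appendix}.

\begin{lemma}\label{lemsample}
Let $H$ be any set of functions of the form $e_s-e_t$. For each $x\in\conv H$ and $N\ge1$ there are $h_1,\dots,h_N\in H$ such that
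\[\big\|x-(h_1+\dots+h_N)/N\big\|_\infty\le8/\sqrt N.\]
\end{lemma}

Choose $\sigma$-neighborhoods $U_0,U_1,\dots$ of $0$ with $U_0+U_0\subset U$ and $U_{j+1}+U_{j+1}\subset U_j$. Then $U_0+U_1+\dots+U_m\subset U$ for all $m$. By (\ref{ca}) there are $\varepsilon>0$ and integers $N_j$, $j\ge1$, such that
\[B_\varepsilon\subset U_0,\qquad B_{8j/\sqrt{N_j}}\subset U_{j+1}.\]
Let $W_j$ be a symmetric $\sigma$-neighborhood of $0$ such that the sum of $N_j$ copies of $W_j$ lies in $U_{j+1}$. Put
\[H_j=\big\{e_s-e_t\,;\,(j/N_j)(e_s-e_t)\in W_j\big\}.\]
This set is symmetric and contains $0$. By Lemma \ref{lemsample},
\[j\conv H_j\subset B_{8j/\sqrt{N_j}}+\underbrace{W_j+\dots+W_j}_{N_j}\subset U_j.\]
Hence the convex symmetric set
\[C=B_\varepsilon+\bigcup_{m\ge1}\ \sum_{j=1}^mj\conv H_j\]
is contained in $U$. Its Minkowski functional $p$ is a seminorm, $p\le\varepsilon^{-1}\|\cdot\|_\infty$ and $\{p<1\}\subset U$.

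Let $u\in G$ and $j\ge1$. By (\ref{cb}), $e_s-e_u\in H_j$ for all $s$ close to $u$, and for such $s$ we have $p(e_s-e_u)\le1/j$. So $p$ satisfies (\ref{semi}). By Lemma \ref{lemsemi}, $U$ is a neighborhood of $0$ in $\Sigma$ or in $\Sigma_1$, according to the choice of $G$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{Jak18} the place of (\ref{cb}) is taken by relative $\sigma$-compactness of the sets $\{ae_u\,;\,|a|\le M,\ u\in[0,T]\}$. This assumption has to include the identification of limits. To see why, let $\sigma$ be the inverse image of $\Sigma$ under the linear bijection
\[x\mapsto x+\big(x(T/2)-x(T/2-)\big)e_0.\]
Then $\sigma$ is linear and satisfies (\ref{ca}), and the above sets are relatively $\sigma$-compact. But $e_{T/2+1/n}\to e_{T/2}-e_0$ in $\sigma$, so $\sigma\not\subset S$. The theorem of \cite{Jak18} on $mJ_1$ is not affected, since (\ref{cb}) holds below $mJ_1$.
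\end{remark}

The next result is the counterpart of Theorem \ref{thJ} for the new topologies.

\begin{theorem}\label{thseq}
{\bf (i)} $x_n\to x$ in $\Sigma_1$ if, and only if, $x_n\to x$ in $S$ and locally uniformly at $0$ and $T$.

{\bf (ii)} $x_n\to x$ in $\Sigma_2$ if, and only if, $\sup_n\|x_n\|_\infty<\infty$, $x_n\to x$ locally uniformly at $0$ and $T$, and each subsequence has a further subsequence converging to $x$ locally uniformly at all but countably many points.
\end{theorem}

\begin{proof}
We may assume that $x=0$.

\emph{Necessity.} Since $\Sigma_1$ is finer than $\Sigma$ and $\Sigma_2$, by Theorem \ref{thJ} it is enough to treat (ii). So let $x_n\to0$ in $\Sigma_2$. In particular $x_n(T)\to0$.

Suppose that $|x_n(t_n)|>a_n>0$ along a subsequence, with $t_n<T$. By right-continuity, $|x_n|>a_n$ on some interval $[t_n,t_n+h_n]$ with $0<h_n<1/n$. Let $A_n$ be the distribution function of the uniform law on this interval, divided by $a_n$. Then $\int_0^T|x_n|\,dA_n\ge1$, so $\{A_n\}$ cannot be admissible on $(0,T)$. But it is admissible if $a_n\to\infty$, and also if $a_n$ is constant and $t_n$ tends to $0$ or to $T$. This proves the first two conditions.

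Let $O_{n,k}=\{t<T\,;\,|x_n(t)|>1/k\}$. Each subsequence has a further subsequence along which, for every $k$, the closures of $O_{n,k}$ converge in the Hausdorff metric to a compact set $F_k$. (The empty set is treated as an isolated point.) Along it, $x_n\to0$ locally uniformly at each point of $(0,T)\setminus\bigcup_kF_k$.

Suppose that some $F_k$ is uncountable. Then it carries an atomless probability measure $\mu$. Move the mass of $\mu$, by distances tending uniformly to $0$, to finitely many points of $O_{n,k}$. By right-continuity, each of the resulting atoms can be spread uniformly over an adjacent interval contained in $O_{n,k}$ and shorter than $1/n$. We obtain atomless probability measures $\mu_n$ on $O_{n,k}$ converging weakly to $\mu$. Since $\mu$ has no atoms, their distribution functions $A_n$ converge uniformly, and so form an admissible family. But $\int_0^T|x_n|\,dA_n\ge1/k$, a contradiction.

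\emph{Sufficiency in} (i). Let $\cA$ be admissible on $(0,T)$, with variations bounded by $c$. Restricting the measures $dA$ to $[\delta,T-\delta]$ we get a family $\cA_\delta$ admissible on $[0,T]$, and
\[\rho_\cA(x_n)\le\rho_{\cA_\delta}(x_n)+c\sup\{|x_n(t)|\,;\,t\le\delta\text{ or }t\ge T-\delta\}.\]
Let $n\to\infty$ and then $\delta\to0$.

\emph{Sufficiency in} (ii). Let $\{A_n\}$ be non-decreasing functions forming a family admissible on $(0,T)$. Let $c$ bound both $A_n(T)$ and $\|x_n\|_\infty$. We must show that $\int_0^T|x_n|\,dA_n\to0$. Passing to subsequences, we may assume that $dA_n$ converges weakly to a measure $\mu$, and that $x_n\to0$ locally uniformly outside a countable set $Q\subset(0,T)$. By equicontinuity $\mu$ has no atoms in $(0,T)$, so $\mu(Q)=0$.

Given $\delta>0$, choose a compact $K\subset[0,T]\setminus Q$ with $\mu([0,T]\setminus K)<\delta$. By compactness there is a relatively open $O\supset K$ on which $|x_n|\le\delta$ for all large $n$. The portmanteau theorem gives
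\[\limsup_n\int_0^T|x_n|\,dA_n\le c\delta+c\mu([0,T]\setminus O)\le2c\delta.\qedhere\]
\end{proof}

We can now solve the extremal problem for all six topologies.

\begin{theorem}[Maximal character of $\Sigma$, $\Sigma_1$ and $\Sigma_2$]\label{thmax}
For every group topology $\sigma$ on $\D$, and in particular for every linear topology, we have:
\begin{description}
\item[(i)] $\sigma\subset mJ_1\iff\sigma\subset S\iff\sigma\subset\Sigma$.
\item[(ii)] $\sigma\subset J_1\iff\sigma\subset M_1\iff\sigma\subset\Sigma_1$.
\item[(iii)] $\sigma\subset J_2\iff\sigma\subset M_2\iff\sigma\subset\Sigma_2$.
\end{description}
\end{theorem}

\begin{proof}
Theorems \ref{thJ} and \ref{thseq} and facts 3--6 give
\[\Sigma\subset S\subset mJ_1,\qquad\Sigma_1\subset M_1\subset J_1,\qquad\Sigma_2\subset M_2\subset J_2.\]
So (i) and (ii) follow from fact 7 and Theorem \ref{thcrit}. It remains to show that $\sigma\subset J_2$ implies $\sigma\subset\Sigma_2$.

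For a $\sigma$-neighborhood $U$ of $0$ consider its solid kernel
\[\widehat U=\{x\in\D\,;\,y\in U\text{ for all }y\in\D\text{ with }|y|\le|x|\}.\]
If $|y|\le|x_1|+|x_2|$, then $y=y_1+y_2$ with $|y_i|\le|x_i|$: take $y_1=(y\wedge|x_1|)\vee(-|x_1|)$. Hence $W+W\subset U$ implies $\widehat W+\widehat W\subset\widehat U$. The sets $\widehat U$ are symmetric and form a filter base, so they are a base of neighborhoods of $0$ for a group topology $\widehat\sigma$. It satisfies (\ref{ca}), since $B_\varepsilon\subset U$ implies $B_\varepsilon\subset\widehat U$.

We claim that $\widehat\sigma$ satisfies (\ref{cb}) with $G=(0,T)$. Let $s_n\to u$ in $(0,T)$, and put $r_n=s_n\vee u$ and $I_n=[s_n\wedge u,r_n)$. We have to show that $y_n\to0$ in $\sigma$ whenever $|y_n|\le a\one_{I_n}$ with a fixed $a$.

First let $P_n\subset I_n$ be finite unions of intervals $[s,t)$ and let $\eta>0$. The functions $\eta(\one_{P_n}+e_{r_n})$ and $\eta e_{r_n}$ take only the values $0$ and $\eta$, and they agree with $\eta e_u$ outside $I_n$. So both converge to $\eta e_u$ in $J_2$, hence in $\sigma$. Subtracting, we get $\eta\one_{P_n}\to0$ in $\sigma$.

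Now take any $\sigma$-neighborhood $W$ of $0$ and choose $\eta>0$ with $B_\eta\subset W$. Each $y_n$ is within uniform distance $\eta$ of a step function $z_n$ which vanishes outside $I_n$ and has values in $\eta\mathbb Z$. Splitting $z_n$ into level sets, we write it as a sum of $2\lceil a/\eta\rceil+2$ functions $\pm\eta\one_{P}$ of the type just considered. The number of terms does not depend on $n$, so $z_n\to0$ in $\sigma$. Hence $y_n\in W+W$ for large $n$, which proves the claim.

By Theorem \ref{thcrit}, $\widehat\sigma\subset\Sigma_1$. Thus for each $U$ there is a $\Sigma_1$-continuous seminorm $p$ with $\{p<1\}\subset\widehat U$. If $p^+(x)<1$, then $|x|\le y$ for some $y\in\widehat U$, and so $x\in U$. By Lemma \ref{lemsemi} (ii), $U$ is a $\Sigma_2$-neighborhood of $0$.
\end{proof}

Applying the theorem to inverse images of topologies we obtain the following.

\begin{corollary}
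An additive map from $\D$ into a topological group is continuous for one of the six topologies if, and only if, it is continuous for the corresponding topology $\Sigma$, $\Sigma_1$ or $\Sigma_2$.
\end{corollary}

This covers, for example, random linear functionals which are continuous in probability.

\begin{remark}
Part (i) of Theorem \ref{thmax} replaces the bound $S$ of \cite[Theorem 4.7]{Jak18} with $\Sigma$. The new bound is strictly smaller by Theorem \ref{thsub}, and it is attained.

The three extremal topologies are distinct. The functions $\one_{[1/n,2/n)}$ tend to $0$ in $\Sigma$, but not in $\Sigma_2$ or $\Sigma_1$. The indicators of unions of $n$ separated intervals inside $[T/2,T/2+1/n)$ tend to $0$ in $\Sigma_2$, but not in $\Sigma$ or $\Sigma_1$.
\end{remark}

\begin{remark}
Parts (ii) and (iii) also hold on Skorokhod's original space $\D_0$, with $\Sigma_1$ and $\Sigma_2$ restricted to it. Given a group topology on $\D_0$, one applies the theorem to its product with the usual topology of $\R$.
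\end{remark}

\section{Extensions}\label{extensions}

\subsection{Infinite time horizon and values in a Banach space}

Let $E$ be a real Banach space and let $I=[0,T]$ or $I=[0,+\infty)$. We denote by $\D(I:E)$ the space of c\`adl\`ag functions from $I$ to $E$, and we put $e_u=\one_{I\cap[u,+\infty)}$. The $J_1$ topology on this space is metrizable. A sequence $x_n$ converges in it to $x$ when there are increasing homeomorphisms $\lambda_n$ of $I$ such that $\lambda_n(t)-t\to0$ and $x_n-x\circ\lambda_n\to0$, uniformly on compact sets. Lemma \ref{lemsemi} suggests the next definition.

\begin{definition}
The topology $\Sigma_1$ on $\D(I:E)$ is generated by all seminorms $p$ such that, for some $c<\infty$, all $a\in E$ and all interior points $u$ of $I$,
\begin{equation}\label{semiE}
p(x)\le c\sup_{t\in I,\ t\le c}\|x(t)\|,\qquad\lim_{s\to u}p\big(a(e_s-e_u)\big)=0.
\end{equation}
\end{definition}

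Let $\xi_1,\xi_2,\dots$ be independent symmetric random signs. For a bounded set $K\subset E$ put
\[r_N(K)=\frac1N\sup_{a_1,\dots,a_N\in K}\Ex\Big\|\sum_{i=1}^N\xi_ia_i\Big\|.\]
We say that $E$ has \emph{property} (R) if there are non-empty bounded sets $K_1\subset K_2\subset\dots$ with dense union such that $\lim_Nr_N(K_j)=0$ for each $j$. Every separable space has (R), with finite sets $K_j$. So does every space of Rademacher type greater than $1$, with balls as $K_j$.

\begin{theorem}\label{thE}
{\bf (i)} $\Sigma_1$ is the finest locally convex topology below $J_1$ on $\D(I:E)$.

{\bf (ii)} If $E$ has property {\rm (R)}, then $\Sigma_1$ is the finest group topology below $J_1$.

{\bf (iii)} If $E=\ell^1(\Gamma)$ with $\Gamma$ uncountable, then some linear topology below $J_1$ is not coarser than $\Sigma_1$.
\end{theorem}

\begin{proof}
(i) The continuous seminorms of a locally convex topology below $J_1$ satisfy (\ref{semiE}), because $J_1$ is coarser than the topology of uniform convergence on compact sets and $ae_s\to ae_u$ in $J_1$. Conversely, let $p$ satisfy (\ref{semiE}), and let $x_n\to x$ in $J_1$ with time changes $\lambda_n$. Choose a step function $\sum_ia_ie_{u_i}$ within $\delta$ of $x$ on $I\cap[0,c+1]$. For large $n$
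\[p(x_n-x)\le p(x_n-x\circ\lambda_n)+2c\delta+\sum_ip\big(a_i(e_{\lambda_n^{-1}(u_i)}-e_{u_i})\big).\]
The end points of $I$ are fixed by $\lambda_n$, so the right-hand side tends to $2c\delta$. Hence $\Sigma_1\subset J_1$.

(ii) Repeat the proof of Theorem \ref{thcrit} with three changes. Replace $B_\varepsilon$ with a set $\{x\,;\,\sup_{t\le c}\|x(t)\|\le1/c\}\subset U_0$. Choose $N_j$ so that the uniform ball of radius $8jr_{N_j}(K_j)$ lies in $U_{j+1}$. Finally, put
\[H_j=\big\{a(e_s-e_t)\,;\,a\in K_j,\ (j/N_j)a(e_s-e_t)\in W_j\big\}.\]
Lemma \ref{lemgen} gives $j\conv H_j\subset U_j$. We obtain a seminorm $p$ with $\{p<1\}\subset U$ which satisfies the first condition in (\ref{semiE}), and the second one for $a\in\bigcup_jK_j$. By density and the first condition, the second holds for all $a\in E$.

(iii) For $a\in\ell^1(\Gamma)$ let $q_n(a)=\sum_\gamma\min(|a_\gamma|,1/n)$. These functions are subadditive, bounded by $\|a\|$, and decrease to $0$ as $n\to\infty$. Fix $[u_0,u_0+h]$ in the interior of $I$. Let $m_n(x)$ be the mean value of $x$ over $I_n=[u_0,u_0+h/n)$ and put
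\[q(x)=\sup_nq_n\big(m_n(x)\big).\]
Then $q$ is subadditive, $q(\theta x)\le q(x)$ for $|\theta|\le1$, and $q(x)\le\sup_{t\in I_1}\|x(t)\|$. So $q$ defines a linear topology. For every $k$
\[q\big(a(e_s-e_u)\big)\le\max\big\{k|s-u|\,\|a\|/h,\ q_k(a)\big\},\]
hence $q$ satisfies (\ref{semiE}). The estimate in (i) did not use homogeneity, so this topology is coarser than $J_1$.

Suppose that $\{p\le1\}\subset\{q<1\}$ for a seminorm $p$ satisfying (\ref{semiE}). For each unit coordinate vector $b_\gamma$ there is $n$ with $p(b_\gamma\one_{I_n})\le1$. As $\Gamma$ is uncountable, one value of $n$ serves for infinitely many $\gamma$. Let $a$ be the average of $n$ of these vectors. Then $p(a\one_{I_n})\le1$, while $q(a\one_{I_n})\ge q_n(a)=1$. This is a contradiction.
\end{proof}

So the local convexity found in Theorem \ref{thmax} is not automatic. We have not determined its exact range.

\begin{question}
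For which non-separable Banach spaces $E$ does the conclusion of Theorem \ref{thE} (ii) hold?
\end{question}

\subsection{The closed form description in Banach spaces}

For the description of sequences the exact range can be found. Define $N_\eta$ on $\D([0,T]:E)$ by means of the norm of $E$.

\begin{definition}
We say that $x_n$ \emph{$S$-converges} to $x_0$ in $\D([0,T]:E)$ if all $x_n$, $n\ge0$, take values in one compact set, $\sup_nN_\eta(x_n)<\infty$ for all $\eta>0$, $x_n\to x_0$ in Lebesgue measure, and $x_n(T)\to x_0(T)$.
\end{definition}

By Theorem \ref{thJ}, for $E=\R^d$ this is convergence in the $S$ topology of \cite{Jak18}.

Let $\A(E^*)$ consist of the functions $A:[0,T]\to E^*$ of finite variation such that $\langle a,A\rangle\in\A$ for all $a\in E$. We write $A_n\intau A_0$ if the variations are bounded and $\langle a,A_n\rangle\intau\langle a,A_0\rangle$ for all $a\in E$. The integral $\int_0^T\langle x,dA\rangle$ equals $\langle a,A(T)-A(u)\rangle$ for $x=ae_u$, and is extended by linearity and uniform approximation. The closed form condition reads
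\begin{equation}\label{cf}
x_n(T)\to x_0(T),\quad\text{and}\quad\int_0^T\langle x_n,dA_n\rangle\to\int_0^T\langle x_0,dA_0\rangle\ \text{ whenever }A_n\intau A_0.
\end{equation}

Recall that $K\subset E$ is \emph{limited} if each weakly-$*$ null sequence in $E^*$ converges uniformly on $K$. The space $E$ has the \emph{Gelfand--Phillips property} if its limited sets are relatively compact. Separable spaces and reflexive spaces have this property, while $\ell^\infty$ does not (see \cite{BD84}).

\begin{theorem}
$S$-convergence in $\D([0,T]:E)$ implies (\ref{cf}). The converse holds for all sequences if, and only if, $E$ has the Gelfand--Phillips property.
\end{theorem}

\begin{proof}
Let $x_n$ be $S$-convergent to $x_0$, with values in a compact set $K$. Given $\varepsilon>0$, a Lipschitz partition of unity provides $a_1,\dots,a_m\in K$ and Lipschitz functions $\theta_1,\dots,\theta_m$ on $K$ such that $\|a-\sum_k\theta_k(a)a_k\|\le\varepsilon$ for $a\in K$. Each real sequence $\theta_k(x_n)$ satisfies condition (iv) of Theorem \ref{thJ}, hence also (ii). So (\ref{cf}) holds for $\sum_k\theta_k(x_n)a_k$. Since the variations of $A_n$ are bounded, we may let $\varepsilon\to0$ and obtain (\ref{cf}) for $x_n$.

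Now assume (\ref{cf}). We claim that the set $K$ of all values of all $x_n$ is limited. If not, there are $\eta>0$ and a weakly-$*$ null sequence $a_k^*$ with $\langle x_{n_k}(t_k),a_k^*\rangle>\eta$ for suitable $n_k$ and $t_k$. The range of each $x_n$ and the set $\{x_n(T)\}$ are relatively compact. So we may assume that $n_k$ is strictly increasing and $t_k<T$. By right-continuity the inequality persists on an interval to the right of $t_k$. Let $A_{n_k}$ be $a_k^*$ times the distribution function of the uniform law on this interval, and let $A_n=0$ for other $n$. Then $A_n\intau0$ and $\int_0^T\langle x_{n_k},dA_{n_k}\rangle\ge\eta$, which contradicts (\ref{cf}).

If $E$ has the Gelfand--Phillips property, then $K$ is relatively compact. So for each $\eta>0$ there are finitely many $b_i^*\in E^*$ with
\[\|b\|\le\max_i|\langle b,b_i^*\rangle|+\eta/2,\quad b\in K-K.\]
By (\ref{cf}) and Theorem \ref{thJ}, each real sequence $\langle x_n,b_i^*\rangle$ satisfies (iv). It follows that $N_\eta(x_n)\le\sum_iN_{\eta/2}(\langle x_n,b_i^*\rangle)$ is bounded, and that the measure of $\{t\,;\,\|x_n(t)-x_0(t)\|>\eta\}$ tends to $0$. Thus $x_n$ is $S$-convergent to $x_0$.

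If $E$ does not have the Gelfand--Phillips property, take a limited sequence $\{a_n\}$ which is not relatively compact. Put $x_n=a_n\one_{[0,T/n)}$ and $x_0=0$. If $A_n\intau A_0$, then $A_n(T/n)$ is weakly-$*$ null, and so
\[\int_0^T\langle x_n,dA_n\rangle=\langle a_n,A_n(T/n)\rangle\to0.\]
Hence (\ref{cf}) holds, although the values of the $x_n$ lie in no compact set.
\end{proof}

\section{Appendix: The sampling lemma}\label{appendix}

Lemma \ref{lemsample} is the case $E=\R$, $K=\{1\}$ of the next statement, for then $r_N(K)\le N^{-1/2}$. The proof is an instance of Maurey's empirical method \cite{Pis81}. What matters in Section \ref{sechier} is that the bound does not depend on $H$ and that the approximating functions are taken from $H$ itself.

\begin{lemma}\label{lemgen}
Let $K$ be a bounded subset of a Banach space $E$, and let $H$ be any set of functions of the form $a(e_s-e_t)$ with $a\in K$ and $s,t\in I$. For each $x\in\conv H$ and $N\ge1$ there are $h_1,\dots,h_N\in H$ such that
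\[\big\|x-(h_1+\dots+h_N)/N\big\|_\infty\le8r_N(K).\]
\end{lemma}

\begin{proof}
We have $x=\Ex h$ for a random element $h$ of $H$ with finitely many values. Let $h_i=a_i(e_{s_i}-e_{t_i})$ be independent copies of $h$, independent of the signs $\xi_i$. By symmetrization \cite[Lemma 6.3]{LT91},
\[\Ex\Big\|x-\frac1N\sum_{i=1}^Nh_i\Big\|_\infty\le\frac2N\,\Ex\Big\|\sum_{i=1}^N\xi_ia_ie_{s_i}\Big\|_\infty+\frac2N\,\Ex\Big\|\sum_{i=1}^N\xi_ia_ie_{t_i}\Big\|_\infty .\]
Condition on the triples $(a_i,s_i,t_i)$. The values of the function $\sum_i\xi_ia_ie_{s_i}$ are partial sums of the independent symmetric vectors $\xi_ia_i$, arranged in the order of increasing $s_i$. By L\'evy's inequality \cite[Proposition 2.3]{LT91}, the conditional expectation of its sup-norm is at most $2Nr_N(K)$. The same holds with $t_i$ in place of $s_i$. So the left-hand side is at most $8r_N(K)$, and some realization of $h_1,\dots,h_N$ has the required property.
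\end{proof}

\begin{thebibliography}{99}

\bibitem{AL06} K. K. Aye and P. Y. Lee, The dual of the space of functions of bounded variation, \emph{Math. Bohem.} 131 (2006), 1--9.

\bibitem{BJL16} R. Balan, A. Jakubowski and S. Louhichi, Functional convergence of linear processes with heavy-tailed innovations, \emph{J. Theoret. Probab.} 29 (2016), 491--526.

\bibitem{BD84} J. Bourgain and J. Diestel, Limited operators and strict cosingularity, \emph{Math. Nachr.} 119 (1984), 55--58.

\bibitem{CKPS21} P. Cheridito, M. Kiiski, D. J. Pr\"omel and H. M. Soner, Martingale optimal transport duality, \emph{Math. Ann.} 379 (2021), 1685--1712.

\bibitem{DS58} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, New York, 1958.

\bibitem{GLX19} N. Gao, D. H. Leung and F. Xanthos, Closedness of convex sets in Orlicz spaces with applications to dual representation of risk measures, \emph{Studia Math.} 249 (2019), 329--347; arXiv:1610.08806.

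\bibitem{GTT17} G. Guo, X. Tan and N. Touzi, Tightness and duality of martingale transport on the Skorokhod space, \emph{Stochastic Process. Appl.} 127 (2017), 927--956.

\bibitem{Jak97} A. Jakubowski, A non-Skorohod topology on the Skorohod space, \emph{Electron. J. Probab.} 2 (1997), no. 4, 1--21.

\bibitem{Jak18} A. Jakubowski, New characterizations of the $S$ topology on the Skorokhod space, \emph{Electron. Commun. Probab.} 23 (2018), no. 2, 1--16; arXiv:1609.00215.

\bibitem{Jak26} A. Jakubowski, The Riesz representation in submetric spaces and its probabilistic aspects, arXiv:2610.35661 (2026).

\bibitem{Kii20} M. Kiiski, The Riesz representation theorem and weak$^*$ compactness of semimartingales, \emph{Finance Stoch.} 24 (2020), 827--870.

\bibitem{LT91} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\bibitem{Pes95} W. R. Pestman, Measurability of linear operators in the Skorokhod topology, \emph{Bull. Belg. Math. Soc.} 2 (1995), 381--388.

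\bibitem{Pis81} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp. V, \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem{Sko56} A. V. Skorokhod, Limit theorems for stochastic processes, \emph{Theory Probab. Appl.} 1 (1956), 261--290.

\bibitem{Whi02} W. Whitt, \emph{Stochastic-Process Limits}, Springer, New York, 2002.

\bibitem{Wiw61} A. Wiweger, Linear spaces with mixed topology, \emph{Studia Math.} 20 (1961), 47--68.

\end{thebibliography}

\end{document}
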